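\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\hdot}{\dot{H}^1}
\newcommand{\lin}{\mathrm{L}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\EMPH}[1]{\medskip\noindent\textit{#1}.}
\numberwithin{equation}{section}

\title[Radial soliton resolution]{A short proof of soliton resolution for the radial energy-critical wave equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the Duyckaerts--Kenig--Merle classification of radial solutions of the focusing energy-critical wave equation in three space dimensions. One application of Gronwall's lemma in the radial variable replaces the energy channels and the nonlinear profile decomposition.
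\end{abstract}

\maketitle

\section{Introduction and main result}
This paper concerns real-valued radial solutions of
\begin{equation}
\label{CP}
\left\{
\begin{gathered}
\partial_t^2 u-\Delta u=u^5,\quad (t,x)\in I\times\RR^3,\\
(u,\partial_tu)_{\restriction t=0}=(u_0,u_1)\in\hdot\times L^2,
\end{gathered}\right.
\end{equation}
where $\hdot=\hdot(\RR^3)$ and $L^2=L^2(\RR^3)$. Among them are the stationary solutions $\pm W_\lambda$, where
$$W(x)=\Big(1+\frac{|x|^2}{3}\Big)^{-1/2},\qquad W_\lambda(x)=\lambda^{-1/2}W(x/\lambda),\quad\lambda>0.$$
Soliton resolution is the assertion that a solution whose norm does not diverge in finite time splits asymptotically into a radiation term and finitely many of these stationary solutions, at separated scales.

It was proved by Duyckaerts, Kenig and Merle in \cite{DKM13}, after they had obtained it for bounded solutions along one sequence of times \cite{DKM12}. Their proof begins by constructing channels of energy for nonstationary solutions, with a separate study of compactly supported perturbations of $W$. The channels are then transferred to the solution through the profile decomposition of Bahouri and G\'erard \cite{BG}. This requires a nonlinear approximation theorem, an induction on the number of solitons and a discussion of the relative positions of the profiles.

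The resolution of bounded radial solutions was later extended to all odd dimensions \cite{DKM23}, to dimensions four \cite{DKMM} and six \cite{CDKM}, and, by Jendrej and Lawrie \cite{JL}, to every dimension at least four. These proofs also need an analysis of the interaction between solitons. In dimension three, R.~Shen \cite{Sh1} used radiation fields to obtain a quantitative form of the resolution, comparing a solution with small radiation to a sum of ground states, one bubble after another. He then excluded the occurrence of two or more bubbles \cite{Sh2}. Without symmetry, bounded solutions resolve along a sequence of times \cite{DJKM}. For bounded global solutions in dimension three, Chen, Holmer and S.~Shen \cite[Theorem 2.4]{CHS} recently refined this to a subsequence of any prescribed sequence, using information on both sides of the prescribed times.

Our purpose is to give a much shorter proof of the full theorem of \cite{DKM13}. We write $r=|x|$ and $\vec u=(u,\partial_tu)$, and we let $T_+$ be the upper end of the maximal interval of existence. For positive quantities, $a\ll b$ means that $a/b\to0$.

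\begin{theo}[Duyckaerts, Kenig, Merle]
\label{T:main}
Every radial solution $u$ of \eqref{CP} falls into one of three cases.
\begin{itemize}
\item \textbf{Type I blow-up:} $T_+<\infty$ and $\|\vec u(t)\|_{\hdot\times L^2}\to\infty$ as $t\to T_+$.
\item \textbf{Type II blow-up:} $T_+<\infty$, and one can find $(v_0,v_1)\in\hdot\times L^2$, an integer $J\geq1$, signs $\iota_j\in\{\pm1\}$ and positive functions $\lambda_j$ such that, as $t\to T_+$,
\begin{gather*}
\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll T_+-t,\\
\Big\|\vec u(t)-(v_0,v_1)-\sum_{j=1}^J\big(\iota_jW_{\lambda_j(t)},0\big)\Big\|_{\hdot\times L^2}\longrightarrow0.
\end{gather*}
\item \textbf{Global solution:} $T_+=\infty$, and one can find a finite energy solution $v_\lin$ of the linear wave equation, an integer $J\geq0$, signs $\iota_j\in\{\pm1\}$ and positive functions $\lambda_j$ such that, as $t\to\infty$,
\begin{gather*}
\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll t,\\
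\Big\|\vec u(t)-\vec v_\lin(t)-\sum_{j=1}^J\big(\iota_jW_{\lambda_j(t)},0\big)\Big\|_{\hdot\times L^2}\longrightarrow0.
\end{gather*}
\end{itemize}
\end{theo}

\begin{remark}
No bound on the solution is assumed. The only result on \eqref{CP} that we quote is the standard local and small data Cauchy theory, stated in \S\ref{SS:prelim}.
\end{remark}

The new ingredient is an estimate for large solutions, Proposition \ref{P:main}. Let $\psi=ru$, and let $g_\pm$ be the values of $\partial_r\psi\pm\partial_t\psi$ on the vertical side of the triangle $\{|t-t_0|\leq r\leq R\}$. In its simplest form, the estimate says that if $g_\pm$ are small, then at time $t_0$
\begin{equation}
\label{intro}
\|\partial_t\psi\|_{L^2(0,R)}+\Big\|\partial_r\psi-\int_r^R\frac{\psi^5}{\rho^4}\,d\rho\Big\|_{L^2(0,R)}\leq C\big(\|g_+\|_{L^2}+\|g_-\|_{L^2}\big).
\end{equation}
The constant and the required smallness depend only on a bound for $\|\nabla u(t_0)\|_{L^2}$. The second term on the left is the error in the stationary equation, integrated once. To prove \eqref{intro} we take $r$ as the evolution variable, and we compare $u(t,r)$ with its own value $u(t_0,r)$, rather than with a soliton. Gronwall's lemma then only involves $\int_0^\infty r\,u(t_0,r)^4\,dr$, which Hardy's inequality controls. All scales are therefore crossed at once, whatever solitons they carry. It follows that, once the radiation is removed, $u(t_n)$ is a Palais--Smale sequence for the stationary equation whenever $t_n\to T_+$ and $\vec u(t_n)$ is bounded. The function $W$ enters only afterwards, through an ordinary differential equation.

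The other ideas are borrowed, although we prove everything we need. From \cite{DKM13} come the principle of looking outside a light cone in both time directions, the use of Levine's concavity argument \cite{Le} (see also \cite{KM}), and the passage from arbitrary bounded sequences to all times by continuity. Measuring the distance to a multi-soliton by the radiation is the point of view of \cite{Sh1}, which seems to be the closest earlier work.\footnote{The account of \cite{Sh1} is from memory, and we have not made a detailed comparison with the proofs in \cite{Sh1,Sh2} or in \cite[Section 4]{CHS}. No result of these papers is used.} Radiation fields go back to Friedlander \cite{Fr}; see \cite{BS,DKM19} for critical equations and \cite{MSZ} for their construction along characteristics. Exchanging the roles of space and time is a classical device for one-dimensional waves. The decomposition of Palais--Smale sequences is an easy radial case of the theory of Struwe \cite{St} and Brezis and Coron \cite{BC}.

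Section \ref{S:estimate} contains the estimate behind \eqref{intro}. We apply it to global solutions in Section \ref{S:global} and to finite time blow-up in Section \ref{S:blowup}. Appendix \ref{A:PS} deals with Palais--Smale sequences.

\section{Almost stationarity of solutions with small radiation}
\label{S:estimate}
From now on, $\|\cdot\|$ without a subscript is the norm of $L^2((0,\infty),dr)$. Let $H$ be the Hilbert space of functions $f(r)=\int_0^rf'$ with $\|f\|_H:=\|f'\|<\infty$. Up to a factor $\sqrt{4\pi}$, multiplication by $r$ is an isometry from the radial part of $\hdot\times L^2$ onto $H\times L^2(0,\infty)$. It sends $W_\lambda$ to
$$Q_\lambda(r)=\lambda^{1/2}Q(r/\lambda),\qquad Q(r)=rW(r).$$
For $\psi=ru$, equation \eqref{CP} becomes
\begin{equation}
\label{1D}
\partial_t^2\psi-\partial_r^2\psi=F,\qquad F:=\psi^5/r^4.
\end{equation}
We set $p_\pm=\partial_r\psi\pm\partial_t\psi$ and, for $f\in H$ and $g\in L^2(0,\infty)$,
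$$N_R(f)(r)=\int_r^R\frac{f(\rho)^5}{\rho^4}\,d\rho,\qquad N=N_\infty,\qquad \AAA g(r)=\frac1{2r}\int_0^{2r}|g(\sigma)|\,d\sigma.$$
The stationary equation reads $f'=N(f)$. The proof of Theorem \ref{T:main} rests on the next two statements.

\begin{prop}
\label{P:main}
For each $M>0$ there are $\eps_M,C_M>0$ with the following property. Let $0<R<\infty$, and let $\psi$ solve \eqref{1D} in an open set containing
$$\TTT_R=\{(t,r):\ 0<r\leq R,\ |t|\leq r\}.$$
Suppose that $\psi(0,\cdot)=f$ on $(0,R]$, where $\|f\|_H\leq M$. Put
\begin{equation}
\label{defg}
g_\pm(\sigma)=p_\pm\big(\pm(\sigma-R),R\big)\ \text{ for }0<\sigma<2R,\qquad g_\pm(\sigma)=0\ \text{ for }\sigma\geq2R.
\end{equation}
If $\eps:=\|\AAA g_+\|+\|\AAA g_-\|\leq\eps_M$, then for both signs
\begin{equation}
\label{main}
\big\|p_\pm(0)-g_\pm-N_R(f)\big\|_{L^2(0,R)}\leq C_M\,\eps.
\end{equation}
\end{prop}

\begin{prop}
\label{P:PS}
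Let $\{f_n\}_n$ be bounded in $H$, with $\|f_n'-N(f_n)\|\to0$. Along a subsequence, there are $J\geq0$, signs $\iota_j$ and scales $0<\lambda_{1,n}\ll\dots\ll\lambda_{J,n}$ such that
$$\Big\|f_n-\sum_{j=1}^J\iota_jQ_{\lambda_{j,n}}\Big\|_H\to0,\qquad\|f_n\|_H^2\to J\|Q\|_H^2.$$
\end{prop}

Proposition \ref{P:main} only requires the averages $\AAA g_\pm$ to be small. This will allow for a free wave of large energy far from the origin. Proposition \ref{P:PS} is well known; a proof is included in Appendix \ref{A:PS}.

\subsection{Preliminaries}
\label{SS:prelim}
By the Cauchy--Schwarz inequality,
$$[f]:=\sup_{r>0}r^{-1/2}|f(r)|\leq\|f\|_H.$$
We will use Hardy's inequalities
\begin{equation}
\label{Hardy}
\Big\|\frac1r\int_0^rg\Big\|\leq2\|g\|,\qquad\Big\|\int_r^\infty g\Big\|\leq2\|rg\|.
\end{equation}
The first gives $\|f/r\|\leq2\|f\|_H$ and $\|\AAA g\|\leq2\|g\|$. Since
$$\frac{|f^5-h^5|}{r^3}\leq5\big([f]+[h]\big)^3\,\frac{|f|+|h|}{r}\,[f-h],$$
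the second gives
\begin{equation}
\label{NLip}
\|N(f)-N(h)\|\leq20\big(\|f\|_H+\|h\|_H\big)^4[f-h].
\end{equation}
The same bound holds for $N_R$, with the norm on the left and the supremum in $[f-h]$ restricted to $(0,R)$.

We take the following facts from the Cauchy theory (see \cite[Section 2]{KM}).
\begin{itemize}
\item Problem \eqref{CP} has a unique maximal solution $u$ such that $\vec u$ is continuous in $\hdot\times L^2$ and $u\in L^5_tL^{10}_x$ on compact time intervals. It is radial if the data are, and $E=\frac12\|\vec u\|^2_{\hdot\times L^2}-\frac16\int u^6$ is constant. If $T_+<\infty$, then $\vec u(t)$ has no limit in $\hdot\times L^2$ as $t\to T_+$.
\item If the data are small in $\hdot\times L^2$, then $u$ is defined on $\RR$, belongs to $L^5(\RR,L^{10})$, and $\sup_t\|\vec u(t)\|_{\hdot\times L^2}\leq C\|(u_0,u_1)\|_{\hdot\times L^2}$.
\end{itemize}
Note that $u\in L^5_tL^{10}_x$ means exactly that $F\in L^1_tL^2_r$.

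By a solution of \eqref{1D} in an open subset of $\RR\times(0,\infty)$ we mean a continuous function in $H^1_{\mathrm{loc}}$ that satisfies the equation in the sense of distributions. If $u$ is a radial solution of \eqref{CP}, then $ru$ is such a function. As $F$ is continuous, a solution is locally the sum of a $C^1$ Duhamel term, an $H^1$ function of $r+t$ and an $H^1$ function of $r-t$. Thus $p_\pm$ have $L^2_{\mathrm{loc}}$ traces on horizontal and vertical lines, and $\psi$ is locally absolutely continuous on these lines. Moreover,
\begin{equation}
\label{char}
\frac{d}{d\rho}\,p_\pm(s\mp\rho,\rho)=-F(s\mp\rho,\rho)\quad\text{for almost every }s.
\end{equation}

Finally, if $u$ is defined between the times $t_0$ and $t=t_0+\tau$, and $r>|\tau|$, we have d'Alembert's formula
\begin{multline}
\label{dAl}
\psi(t,r)=\frac{\psi(t_0,r+\tau)+\psi(t_0,r-\tau)}2+\frac12\int_{r-\tau}^{r+\tau}\partial_t\psi(t_0,\rho)\,d\rho\\
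+\frac12\int_{t_0}^t\int_{r-(t-s)}^{r+(t-s)}\frac{\psi(s,\rho)^5}{\rho^4}\,d\rho\,ds.
\end{multline}
On a characteristic triangle whose base is a compact subset of $\{t_0\}\times(0,\infty)$, Gronwall's lemma shows that this equation has at most one bounded solution with given data. This is the only form of finite speed of propagation that we need.

\subsection{Proof of the main estimate}
We prove Proposition \ref{P:main} in two steps. For $0<r\leq R$, let
\begin{gather*}
m(r)=\max_{|t|\leq r}|\psi(t,r)-f(r)|,\qquad e(r)=\max_{|t|\leq r}|F(t,r)-F(0,r)|,\\
K(r)=\int_r^Re(\rho)\,d\rho.
\end{gather*}
The functions $m$ and $e$ are continuous on $(0,R]$, so $K$ is $C^1$ there. Let also $a=\AAA g_++\AAA g_-$ and $V=f^4/r^3$. Since $ra(r)$ is nondecreasing,
\begin{equation}
\label{bounda}
r\,a(r)^2=\int_r^\infty\frac{(ra(r))^2}{\rho^2}\,d\rho\leq\|a\|^2\leq\eps^2.
\end{equation}
From $[f]\leq M$ and $\|f/r\|\leq2M$ we get
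\begin{equation}
\label{boundV}
rV(r)\leq M^4,\qquad\int_0^\infty V\leq4M^4.
\end{equation}

\EMPH{Step 1: integration along characteristics}
Let $(t,r)\in\TTT_R$. The two characteristics joining this point to the line $\{r=R\}$ stay in $\TTT_R$. By \eqref{char},
$$p_\pm(t,r)=g_\pm(r\pm t)+\int_r^RF\big(t\mp(\rho-r),\rho\big)\,d\rho$$
for almost every value of $r\pm t$. Replacing the integrand by $F(0,\rho)$, we obtain
\begin{equation}
\label{pointwise}
\big|p_\pm(t,r)-g_\pm(r\pm t)-N_R(f)(r)\big|\leq K(r).
\end{equation}
Taking $t=0$, we see that it suffices to prove $\|K\|_{L^2(0,R)}\leq C_M\eps$.

The term $N_R(f)$, which need not be small, is the same for both signs. It therefore cancels in $\partial_t\psi=\frac12(p_+-p_-)$:
$$|\partial_t\psi(t,r)|\leq\tfrac12|g_+(r+t)|+\tfrac12|g_-(r-t)|+K(r).$$
Integration in time at fixed $r$ gives $m\leq r(a+K)$. Hence
\begin{equation}
\label{bounde}
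e\leq5r^{-4}(|f|+m)^4m\leq40\big(V+r(a+K)^4\big)(a+K).
\end{equation}

\EMPH{Step 2: Gronwall's lemma}
Let $Y=rK^2$. We use \eqref{bounde}, the inequality $(a+K)^2\leq2(a^2+K^2)$ and \eqref{bounda} to find
$$K^2-Y'=2rKe\leq160\big(rV+4(\eps^2+Y)^2\big)(a^2+K^2).$$
Set $B=(160M^4+1)\exp(640M^4)$ and $\eps_M=(160B)^{-1/2}$. Consider an interval $[r_0,R]$ on which $Y\leq\frac1{80}$. There $640(\eps^2+Y)^2\leq\frac12$, so that by \eqref{boundV}
$$\tfrac12K^2-Y'\leq160\,VY+(160M^4+1)\,a^2.$$
The function $Z(r)=Y(r)+\frac12\int_r^RK^2$ thus satisfies
$$-Z'\leq160\,VZ+(160M^4+1)\,a^2,\qquad Z(R)=0.$$
By Gronwall's lemma and \eqref{boundV},
$$Y\leq Z\leq B\eps^2\leq\tfrac1{160}\quad\text{on }[r_0,R].$$
Since $Y$ is continuous and $Y(R)=0$, this bound extends to all of $(0,R]$. In particular $\int_0^RK^2\leq2B\eps^2$, which proves \eqref{main} with $C_M=\sqrt{2B}$.\qed

\section{Proof of the theorem in the global case}
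\label{S:global}
Let $u$ be a radial solution with $T_+=\infty$, and $\psi=ru$. We find one sequence of times along which $\vec u$ is bounded (\S\ref{SS:bounded}) and construct $v_\lin$ (\S\ref{SS:free}). Proposition \ref{P:main} is applied in \S\ref{SS:seq}, and a continuity argument completes the proof in \S\ref{SS:all}.

For large $R_0$, the data $\big(u_0(\max(r,R_0)),\mathbf 1_{r>R_0}u_1\big)$ are small. Let $\tu$ be the corresponding solution, $\tpsi=r\tu$ and $\tF=\tpsi^5/r^4$. Then $(\tu,\partial_t\tu)$ is bounded on $\RR$ in $\hdot\times L^2$, $\tF\in L^1(\RR,L^2_r)$, and
\begin{equation}
\label{ext}
\psi(t,r)=\tpsi(t,r)\quad\text{for }t\geq0,\ r\geq R_0+t.
\end{equation}
As $\sup_t[\tpsi(t)]$ can be made arbitrarily small by increasing $R_0$,
\begin{equation}
\label{far}
\lim_{t\to\infty}\ \sup_{r\geq2t}r^{-1/2}|\psi(t,r)|=0.
\end{equation}
We now fix $R_0$.

\subsection{A bounded sequence}
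\label{SS:bounded}
\begin{lemma}
\label{L:bounded}
There is a sequence $s_n\to\infty$ such that $\vec u(s_n)$ is bounded in $\hdot\times L^2$.
\end{lemma}
\begin{proof}
We apply Levine's argument to $h=u-\tu$, which is supported in $\{|x|\leq R_0+t\}$. The function $y(t)=\int_{\RR^3}h^2$ is $C^2$, with $y'=2\int h\,\partial_th$ and
$$y''=2\int(\partial_th)^2-2\int|\nabla h|^2+2\int(u-\tu)(u^5-\tu^5).$$
By Young's inequality, the last integrand is at least $\frac56u^6-C\tu^6$. Since $\int u^6=3\|\vec u\|_{\hdot\times L^2}^2-6E$ and $(\tu,\partial_t\tu)$ is bounded, the last term is at least
$$5\|\vec u\|^2_{\hdot\times L^2}-C\geq4\|\vec h\|_{\hdot\times L^2}^2-C'.$$
Therefore $y''\geq5\int(\partial_th)^2+\|\vec h\|^2_{\hdot\times L^2}-C'$.

If the lemma fails, then $\|\vec h(t)\|_{\hdot\times L^2}\to\infty$, so that $y''\geq5\int(\partial_th)^2+1$ for large $t$. Then eventually $y>0$, $y'>0$ and, by Cauchy--Schwarz, $yy''\geq\frac54(y')^2$. Near $+\infty$, the function $y^{-1/4}$ is thus positive and concave, with negative derivative. This is impossible.
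\end{proof}

\subsection{Construction of the free wave}
\label{SS:free}
We discard the values of $\psi$ for $t<0$, and set instead $\psi=\tpsi$ for $t<0$, $r>R_0+|t|$. By \eqref{ext}, $\psi$ now solves \eqref{1D} in $\{t>0\}\cup\{r>R_0+|t|\}$. This set contains $(t_0,0)+\TTT_R$ for all $t_0\geq2R_0$ and $R>0$. Let $g_\pm^{t_0,R}$ be the functions \eqref{defg} associated with $\psi(t_0+\cdot,\cdot)$.

\begin{lemma}
\label{L:rad}
There are $G_+,G_-\in L^2(\RR)$ such that, for each $t_0\geq2R_0$,
$$g_\pm^{t_0,R}\longrightarrow G_\pm(t_0\pm\cdot)\quad\text{as }R\to\infty,$$
almost everywhere and in $L^2(0,\infty)$.
\end{lemma}
\begin{proof}
Fix $t_0\geq2R_0$ and let $\Gamma=\{r>|t-t_0|\}$. Constants may depend on $u$ and $t_0$, but not on $n$.

\EMPH{Step 1}
We show that $\mathbf 1_\Gamma F\in L^1(\RR,L^2_r)$. For $t<0$ we have $F=\tF$ in $\Gamma$, and compact intervals of $[0,\infty)$ are covered by the Cauchy theory. It remains to consider large times. For $t\geq2t_0$ let
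$$P(t)=\|p_+(t)\|_{L^2(t-t_0,\infty)}+\|p_-(t)\|_{L^2(t-t_0,\infty)}.$$
In the strip $t-t_0\leq r\leq t+R_0$, whose width is fixed, we have $r\geq t/2$ and
$$|\psi(t,r)|\leq|\tpsi(t,t+R_0)|+\sqrt{t_0+R_0}\,P(t)\leq C\big(\sqrt t+P(t)\big).$$
To the right of the strip, $F=\tF$. Hence
\begin{equation}
\label{Fstrip}
\|F(t)\|_{L^2(t-t_0,\infty)}\leq\|\tF(t)\|+Ct^{-3/2}+Ct^{-4}P(t)^5.
\end{equation}
Backward characteristics do not leave $\{r>t-t_0\}$. By \eqref{char} and Minkowski's inequality, for $t\geq s_n\geq2t_0$,
$$P(t)\leq P(s_n)+2\int_{s_n}^t\|F(s)\|_{L^2(s-t_0,\infty)}\,ds\leq C_1+C_1s_n^{-3}\max_{[s_n,t]}P^5,$$
where $C_1\geq\sup_nP(s_n)$ is finite by Lemma \ref{L:bounded}. Fix $n$ with $s_n^3>(2C_1)^5$. By continuity, $P<2C_1$ on $[s_n,\infty)$, and the right-hand side of \eqref{Fstrip} is integrable.

\EMPH{Step 2}
By \eqref{char}, for almost every $\sigma>0$ and all $R>\sigma/2$,
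$$g_\pm^{t_0,R}(\sigma)=p_\pm(t_0,\sigma)-\int_0^{R-\sigma}F(t_0\mp\tau,\sigma+\tau)\,d\tau,$$
and the path of integration lies in $\Gamma$. By Step 1 and Minkowski's inequality, the function $\sigma\mapsto\int_\RR|\mathbf 1_\Gamma F|(t_0\mp\tau,\sigma+\tau)\,d\tau$ belongs to $L^2(0,\infty)$. So $g_\pm^{t_0,R}$ converges almost everywhere and, by dominated convergence, in $L^2$.

Its limit at $\sigma$ is the limit of $p_\pm$ as $r\to\infty$ on the line $t\pm r=s$, where $s=t_0\pm\sigma$. It depends only on $s$, and we call it $G_\pm(s)$. As $t_0$ varies, this defines $G_+\in L^2(2R_0,\infty)$, which we extend by zero, and it defines $G_-$ almost everywhere on $\RR$. Since $G_-(s)=\lim_np_-(s_n,s_n-s)$, Fatou's lemma gives $\|G_-\|_{L^2(\RR)}\leq\liminf_n\|p_-(s_n)\|<\infty$.
\end{proof}

Define
$$\chi(t,r)=\frac12\int_{t-r}^{t+r}G_-(s)\,ds,\qquad v_\lin=\frac\chi r.$$
Then $(\partial_r\pm\partial_t)\chi=G_-(t\pm r)$. Thus $v_\lin$ is a radial solution of the linear wave equation, and $\vec v_\lin$ is bounded and continuous in $\hdot\times L^2$. We claim that, as $t\to\infty$,
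\begin{equation}
\label{disp}
\|G_\pm(t+\cdot)\|\to0,\qquad\big\|\AAA\big(G_-(t-\cdot)\big)\big\|\to0,\qquad[\chi(t)]\to0.
\end{equation}
The first limit is clear. The other two quantities are seminorms in $G_-$, bounded by $2\|G_-\|_{L^2(\RR)}$. By density we may assume that $G_-$ is supported in some interval $[-L,L]$. Then $r\AAA(G_-(t-\cdot))$ and $\chi(t)$ are bounded by $\|G_-\|_{L^1}$ and vanish for $2r<t-L$. Both quantities are therefore $O(t^{-1/2})$, and \eqref{disp} follows.

\subsection{Analysis along bounded sequences}
\label{SS:seq}
Let $\phi=\psi-\chi$.
\begin{lemma}
\label{L:seq}
If $t_n\to\infty$ and $\vec u(t_n)$ is bounded in $\hdot\times L^2$, then
\begin{equation}
\label{PS}
\|\partial_t\phi(t_n)\|+\big\|\partial_r\phi(t_n)-N(\phi(t_n))\big\|\longrightarrow0.
\end{equation}
\end{lemma}
\begin{proof}
Let $M$ be a bound for $\|\psi(t_n)\|_H$. By \eqref{disp},
$$\eps_n:=\big\|\AAA\big(G_+(t_n+\cdot)\big)\big\|+\big\|\AAA\big(G_-(t_n-\cdot)\big)\big\|\longrightarrow0.$$
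Fix a large $n$, so that $\eps_n<\eps_M$. By Lemma \ref{L:rad} and \eqref{Hardy}, $\|\AAA g_+^{t_n,R}\|+\|\AAA g_-^{t_n,R}\|$ tends to $\eps_n$ as $R\to\infty$. Proposition \ref{P:main} thus applies to $\psi(t_n+\cdot,\cdot)$ for all large $R$. Letting $R\to\infty$, we get by Fatou's lemma
$$\big\|p_\pm(t_n)-G_\pm(t_n\pm\cdot)-N(\psi(t_n))\big\|\leq C_M\eps_n.$$
By \eqref{disp} and \eqref{NLip}, we make an error $o(1)$ in $L^2$ if we replace $G_\pm(t_n\pm\cdot)$ by $(\partial_r\pm\partial_t)\chi(t_n)$, and $N(\psi(t_n))$ by $N(\phi(t_n))$. Hence
$$\big\|(\partial_r\pm\partial_t)\phi(t_n)-N(\phi(t_n))\big\|\longrightarrow0$$
for both signs, which is equivalent to \eqref{PS}.
\end{proof}

\subsection{From sequences to all times}
\label{SS:all}
The next lemma adapts \cite[\S3.5]{DKM13}. We state it in a form that also covers finite time blow-up.

\begin{lemma}
\label{L:all}
Let $T_0<T_+\leq\infty$, let $\vec\phi=(\phi,\partial_t\phi)$ be continuous from $[T_0,T_+)$ to $H\times L^2(0,\infty)$, and let $\ell(t)>0$. Assume that
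\begin{enumerate}
\item\label{I:a} $\vec\phi$ is bounded along some sequence of times tending to $T_+$;
\item\label{I:b} \eqref{PS} holds along every such sequence;
\item\label{I:c} $\sup_{r\geq\ell(t)}r^{-1/2}|\phi(t,r)|\to0$ as $t\to T_+$.
\end{enumerate}
Then there are $J\geq0$, signs $\iota_j$ and positive functions $\lambda_1(t)\ll\dots\ll\lambda_J(t)\ll\ell(t)$ such that
\begin{equation}
\label{resolution}
\lim_{t\to T_+}\Big(\Big\|\phi(t)-\sum_{j=1}^J\iota_jQ_{\lambda_j(t)}\Big\|_H+\|\partial_t\phi(t)\|\Big)=0.
\end{equation}
\end{lemma}
\begin{proof}
\EMPH{Step 1: the number of solitons}
The function $\|\phi(t)\|_H^2+\|\partial_t\phi(t)\|^2$ is continuous, so its cluster values as $t\to T_+$ form an interval of $[0,\infty]$. By \eqref{I:a}, one of them is finite. By \eqref{I:b} and Proposition \ref{P:PS}, each finite one is an integer multiple of $\|Q\|_H^2$. The function therefore converges to $J\|Q\|_H^2$ for some integer $J\geq0$. If $J=0$ we are done, so let $J\geq1$.

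Now \eqref{I:b} applies to every sequence tending to $T_+$. Hence $\|\partial_t\phi(t)\|\to0$, and every such sequence has a subsequence $\{t_n\}_n$ along which
\begin{equation}
\label{subseq}
\Big\|\phi(t_n)-\sum_{j=1}^J\iota_j'Q_{\lambda_{j,n}}\Big\|_H\to0,\qquad\lambda_{1,n}\ll\dots\ll\lambda_{J,n},\quad\iota_j'\in\{\pm1\}.
\end{equation}

\EMPH{Step 2: the scales}
For $\lambda>0$ let
$$\III(t,\lambda)=\int_0^\infty\frac{\lambda}{\lambda+r}\,(\partial_r\phi(t,r))^2\,dr,\qquad b(\lambda)=\int_0^\infty\frac{\lambda}{\lambda+r}\,Q'(r)^2\,dr.$$
For $t$ near $T_+$, the function $\III$ is jointly continuous, and increases strictly in $\lambda$ from $0$ to $\|\phi(t)\|_H^2$. Likewise $b$ increases strictly from $0$ to $\|Q\|_H^2$. For $1\leq j\leq J$ and $t$ near $T_+$, the equation
$$\III(t,\lambda_j(t))=(j-1)\|Q\|_H^2+b(1)$$
thus defines a continuous positive function $\lambda_j$. Since $\int|Q_\lambda'Q_\mu'|\,dr\to0$ as $\lambda/\mu\to0$, \eqref{subseq} implies that for each $c>0$
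$$\III(t_n,c\lambda_{j,n})\longrightarrow(j-1)\|Q\|_H^2+b(c).$$
Taking $c<1$ and $c>1$, we find that $\lambda_j(t_n)/\lambda_{j,n}\to1$. So \eqref{subseq} holds with $\lambda_j(t_n)$ in place of $\lambda_{j,n}$.

\EMPH{Step 3: the signs}
The function $r^{-1/2}Q(r)$ tends to zero at $0$ and at $\infty$. Since $[\,\cdot\,]\leq\|\cdot\|_H$, \eqref{subseq} gives
$$\lambda_j(t_n)^{-1/2}\phi(t_n,\lambda_j(t_n))\longrightarrow\iota_j'Q(1).$$
The only possible cluster values of the continuous function $\lambda_j(t)^{-1/2}\phi(t,\lambda_j(t))$ are thus $\pm Q(1)$, and it has a limit $\iota_jQ(1)$. Consequently $\iota_j'=\iota_j$ for every subsequence as in \eqref{subseq}. This proves \eqref{resolution} and $\lambda_1(t)\ll\dots\ll\lambda_J(t)$.

Finally, suppose that $\ell(t_n)\leq c\lambda_J(t_n)$ for some $c>0$ and some $t_n\to T_+$. At $r_n=c\lambda_J(t_n)$, \eqref{resolution} gives $r_n^{-1/2}|\phi(t_n,r_n)|\to c^{-1/2}Q(c)>0$, against \eqref{I:c}. Hence $\lambda_J(t)\ll\ell(t)$.
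\end{proof}

We apply the lemma to $\phi=\psi-\chi$, with $\ell(t)=2t$. Assumptions \eqref{I:a} and \eqref{I:b} are given by Lemmas \ref{L:bounded} and \ref{L:seq}, and \eqref{I:c} follows from \eqref{far} and \eqref{disp}. After division by $r$, \eqref{resolution} is the global case of Theorem \ref{T:main}.

\section{Proof of the theorem in the finite time blow-up case}
\label{S:blowup}
Let $u$ be a radial solution with $T_+<\infty$ which is not of type I, and $\psi=ru$. By scaling we take $T_+=1$. There is then a sequence $s_n\to1$ along which $\vec u$ is bounded in $\hdot\times L^2$. We first identify $u$ outside the backward light cone. We then use Proposition \ref{P:main} again, this time with a small $R$.

\subsection{The solution outside the light cone}
After extraction, $\vec u(s_n)$ converges weakly to a radial pair $(v_0,v_1)\in\hdot\times L^2$. Let $v$ be the solution of the equation in \eqref{CP} with $\vec v(1)=(v_0,v_1)$. It is defined on $[1-\delta,1+\delta]$ for some $\delta\in(0,1)$. In this section, $\chi=rv$.

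\begin{lemma}
\label{L:outside}
If $1-\delta\leq t<1$ and $r>1-t$, then $\psi(t,r)=\chi(t,r)$.
\end{lemma}
\begin{proof}
We first show that $\psi$ is bounded on $[0,1)\times[\alpha,\beta]$ whenever $0<\alpha<\beta$. For large $n$ and $s_n\leq t<1$, let $X(t)$ be the maximum of $|\psi|$ on the trapezoid
$$\big\{(s,r):\ s_n\leq s\leq t,\quad\alpha/2+(s-s_n)\leq r\leq2\beta-(s-s_n)\big\},$$
which contains $[s_n,t]\times[\alpha,\beta]$. Formula \eqref{dAl} with $t_0=s_n$ gives
$$X(s_n)\leq C_2,\qquad X(t)\leq C_2+C_2(1-s_n)^2X(t)^5,$$
where $C_2$ does not depend on $n$. Fix $n$ so large that $(1-s_n)^2(2C_2)^5<1$. By continuity, $X<2C_2$ on $[s_n,1)$. As $\psi$ is continuous on $[0,s_n]\times[\alpha,\beta]$, the bound follows.

Now let $(t,r)$ be as in the statement, write \eqref{dAl} with $t_0=s_n$, and let $n\to\infty$. The linear terms converge, because $\psi(s_n)\to rv_0$ locally uniformly and $\partial_t\psi(s_n)\rightharpoonup rv_1$ in $L^2$. The double integral converges by the bound just proved. Thus $\psi$ and $\chi$ satisfy the same equation \eqref{dAl}, with $t_0=1$ and data $(rv_0,rv_1)$. Both are bounded on the triangle with vertex $(t,r)$ and base in $\{1\}\times(0,\infty)$, so they agree there.
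\end{proof}

\subsection{Analysis along bounded sequences}
For $1-\delta\leq t<1$, let $\phi=\psi-\chi$.
\begin{lemma}
\label{L:seq2}
If $t_n\to1$, $t_n<1$, and $\vec u(t_n)$ is bounded in $\hdot\times L^2$, then \eqref{PS} holds.
\end{lemma}
\begin{proof}
By Lemma \ref{L:outside}, we can extend $\psi$ by $\chi$ to a solution of \eqref{1D} in
$$\{0<t<1\}\cup\{|t-1|<\min(r,\delta)\}.$$
Fix $R\in(0,\delta)$. For large $n$, this set contains $(t_n,0)+\TTT_R$. Let $g_\pm^n$ be the functions \eqref{defg} associated with $\psi(t_n+\cdot,\cdot)$. Put $q_\pm=\partial_r\chi\pm\partial_t\chi$ and
$$\eta(R)=\|q_+(1)\|_{L^2(0,2R)}+\|q_-(1)\|_{L^2(0,2R)}+\int_{1-R}^{1+R}\big\|r^{-4}\chi(t)^5\big\|\,dt.$$
Then $\eta(R)\to0$ as $R\to0$.

We have $\|g^n_\pm\|=\|p_\pm(\cdot,R)\|_{L^2(t_n-R,t_n+R)}$. The contribution of the interval $(t_n-R,1-R)$ tends to zero, since $p_\pm(\cdot,R)$ is square integrable near $t=1-R$. On the remaining interval, $p_\pm=q_\pm$. Hence
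$$\limsup_{n\to\infty}\|g_\pm^n\|\leq\|q_\pm(\cdot,R)\|_{L^2(1-R,1+R)}\leq\eta(R).$$
For the last bound we integrated \eqref{char} for $\chi$ from the line $t=1$ and used Minkowski's inequality. If $R$ is small, Proposition \ref{P:main} applies for all large $n$ and yields
\begin{equation}
\label{local}
\limsup_{n\to\infty}\big\|p_\pm(t_n)-N_R(\psi(t_n))\big\|_{L^2(0,R)}\leq C\eta(R),
\end{equation}
with $C$ independent of $R$.

By the continuity of $\vec v$ at $t=1$, both $\|q_\pm(t_n)\|_{L^2(0,R)}$ and $\sup_{r<R}r^{-1/2}|\chi(t_n,r)|$ are at most $\eta(R)+o(1)$. By \eqref{NLip} on $(0,R)$, we may therefore replace $\psi$ by $\phi$ in \eqref{local}, at the cost of increasing $C$. Moreover $\vec\phi(t_n)$ vanishes for $r>1-t_n$, and $1-t_n<R$ for large $n$. Thus
$$\limsup_{n\to\infty}\big\|(\partial_r\pm\partial_t)\phi(t_n)-N(\phi(t_n))\big\|\leq C\eta(R).$$
Letting $R\to0$ gives \eqref{PS}.
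\end{proof}

By Lemmas \ref{L:outside} and \ref{L:seq2}, $\phi$ satisfies the assumptions of Lemma \ref{L:all} with $\ell(t)=1-t$. Since $\vec v(t)\to(v_0,v_1)$ as $t\to1$, \eqref{resolution} is the type II expansion of Theorem \ref{T:main}. If $J$ were $0$, then $\vec u(t)$ would converge in $\hdot\times L^2$ as $t\to T_+$, which the Cauchy theory excludes. Hence $J\geq1$, and Theorem \ref{T:main} is proved.\qed

\appendix
\section{Radial Palais--Smale sequences}
\label{A:PS}
We prove Proposition \ref{P:PS}. The scaling $f\mapsto\lambda^{1/2}f(\cdot/\lambda)$ preserves $\|f\|_H$, $[f]$ and $\|f'-N(f)\|$. We have $Q'=(1+r^2/3)^{-3/2}=N(Q)$, and $Q_\lambda\rightharpoonup0$ in $H$ as $\lambda\to0$ or $\lambda\to\infty$. In particular, the convergence of $\|f_n\|_H^2$ follows from the expansion of $f_n$.

\EMPH{Step 1: stationary solutions}
Let $f\in H\setminus\{0\}$ satisfy $f''+f^5/r^4=0$ on $(0,\infty)$. The function $z(y)=e^{-y/2}f(e^y)$ belongs to $H^1(\RR)$ by \eqref{Hardy}, and $z''=\frac14z-z^5$. The quantity $(z')^2-\frac14z^2+\frac13z^6$ is constant and integrable, so it is zero. At a maximum point of $|z|$ we thus have $z'=0$ and $z^4=\frac34$. This determines $z$ up to sign and translation. Hence $f=\pm Q_\lambda$ for some $\lambda>0$.

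\EMPH{Step 2: extraction of the bubbles}
We use induction on an integer $k$ such that $\limsup_n\|f_n\|_H^2<k\|Q\|_H^2$. The case $k=0$ is empty.

If $[f_n]\to0$, then $\|N(f_n)\|\to0$ by \eqref{NLip}, so $\|f_n\|_H\to0$ and we take $J=0$. Otherwise, after extracting a subsequence and rescaling each $f_n$, we may assume that $|f_n(1)|\geq c>0$, and that $f_n\to f$ weakly in $H$, hence locally uniformly. Then $f\neq0$. Since $f_n''+f_n^5/r^4\to0$ in the sense of distributions, Step 1 gives $f=\pm Q_\lambda$.

Let $h_n=f_n-f$. By weak convergence, $\|h_n\|_H^2=\|f_n\|_H^2-\|Q\|_H^2+o(1)$. The functions $r^{-3}(f_n^5-f^5-h_n^5)$ tend to zero pointwise, and
$$r^{-3}|f_n^5-f^5-h_n^5|\leq C\big([f]+[h_n]\big)^4\,\frac{|f|}r\leq C'\,\frac{|f|}r\in L^2(0,\infty).$$
By dominated convergence and \eqref{Hardy}, $\|N(f_n)-N(f)-N(h_n)\|\to0$. Therefore $\|h_n'-N(h_n)\|\to0$, and the induction hypothesis applies to $\{h_n\}_n$. Along a subsequence, $h_n=\sum_j\iota_jQ_{\lambda_{j,n}}+o(1)$ in $H$, with separated scales. As $h_n\rightharpoonup0$, none of these scales has a cluster value in $(0,\infty)$. After a further extraction, each of them tends to $0$ or to $\infty$. Adding the bubble $f$ and reordering, we obtain the expansion of $f_n$.\qed

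\end{document}
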